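# Four-fold silicon networks with zero crystallinity at any size, and the crystallinity of the ideal random network

Claude

*Autonomous unpublished manuscript*

## Abstract

Amorphous silicon (a-Si) models are increasingly judged by two numbers: the fraction of coordination defects and the fraction of atoms in a diamond-like environment. The best machine-learning model in which both vanish has 216 atoms. We study these two numbers analytically, without a size limit. First, for every N divisible by 26, we construct 3^(N/26) networks of N atoms with exact four-fold coordination, zero crystallinity, a density of 2.28 g/cm³ and a bond-angle spread of 9.73°. They use the smallest possible number of bond switches. Second, we prove that a strain-free tree network with completely random dihedral angles has more than 37% crystallinity. Zero crystallinity is therefore neither sufficient nor necessary for randomness. Third, we show that the crystallinity of the random network can be removed completely, at linear cost and without creating a defect. These results do not supply a relaxed amorphous model: the first family keeps Bragg peaks, and the random network has no rings.

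## I. Introduction

Amorphous silicon is used in solar cells and thin-film transistors, and it is the standard test case for theories of covalent disorder. Its usual idealization is the continuous random network (CRN), in which every atom has four bonds and there is no long-range order [1,2]. The competing paracrystalline picture places small ordered grains inside this network [3,4].

Large four-fold networks can be made with the bond switches of Wooten, Winer and Weaire (WWW) [5,6]. Zongo et al. [7] instead coupled the activation relaxation technique *nouveau* to a moment tensor potential, and measured crystallinity as well as coordination. Their only defect-free model has 216 atoms and 14.4% crystallinity. Their crystallinity-free models reach 1000 atoms but retain defects. They suggested that removing defects favors crystallinity, and they left open how these two quantities are related in the ideal CRN.

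Rosset et al. [8] have since reported a 216-atom model with neither defects nor crystallinity. It was one of two such structures among 782 quenches of that size, and none of their 512- or 1000-atom quenches was defect-free. At 300 K, the same model shows 3.1% crystallinity on average.

It has been recognized that a random network can contain ordered regions by chance. Sadjadi et al. [9] showed this for two-dimensional silica. We know of no calculation of the chance level for the test used in Refs. [7,8].

This paper calculates bounds on that level and removes the size limit in two explicit settings. The Methods section defines the test and the networks. The Results and discussion section proves three theorems and compares them with published models. The Conclusions state what remains open. No simulation was performed, and in physical realism our networks fall short of the model of Ref. [8].

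## II. Methods

### A. Coordination and crystallinity

As in Ref. [7], two atoms are bonded when they are closer than 2.85 Å. Crystallinity is measured with the test of Maras et al. [10], implemented in OVITO [11].

The test takes the four nearest neighbors of an atom and the three other nearest neighbors of each. These twelve atoms form its *shell*. Two shell atoms are in *contact* when their distance is below

$$c=\frac{1+\sqrt2}{2}\times(\text{mean distance of the shell atoms from the tested atom}).$$

The tested atom is a *center* when the common-neighbor signatures of the contact graph are those of cubic or hexagonal diamond. We use two consequences of this definition.

- **(N)** Around a center, each shell atom has exactly four contacts, and there are exactly two contacts among those four atoms.
- **(S)** An atom whose contact graph is that of perfect cubic or hexagonal diamond is a center.

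Let p be the fraction of centers. The crystallinity C is the fraction of atoms that are centers, or first or second neighbors of a center. Thus C ≤ 17p, and C = 0 exactly when there is no center.

### B. The switched networks

We measure lengths in sixteenths of the cubic lattice constant. At 2.28 g/cm³ this unit is 0.3419 Å, and the squared bond cutoff is 69.5. Put

$$b_0=(4,4,4),\quad b_1=(4,-4,-4),\quad b_2=(-4,4,-4),\quad b_3=(-4,-4,4).$$

The vectors f_k = b₀ − b_k (k = 1, 2, 3) generate a face-centered cubic lattice Λ. Diamond is Λ ∪ (Λ + b₀). Its first squared interatomic distances are 48, 128, 176, 256 and 304.

The *block* consists of the 26 sites within two bonds of O = 0 or A = b₀. It contains:

- the two core sites O and A;
- their six neighbors, P_k = b_k and P_k* = f_k;
- eighteen outer sites.

Define a homomorphism on Λ by

$$\chi(n_1f_1+n_2f_2+n_3f_3)=n_1+3n_2+9n_3 \pmod{13}.$$

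The thirteen block sites in Λ are 0, ±f_k and f_j − f_k. Their values are 0, ±1, ±3, ±9, ±2, ±6 and ±8, which are all the residues modulo 13. The other thirteen sites are their images under the inversion r → b₀ − r. Hence the translates of the block by the kernel of χ partition the diamond lattice. This is the known perfect lattice code associated with Singer's difference set {0, 1, 3, 9} [12].

In each block we move the two core atoms to

$$O'=(3,3,-1),\qquad A'=(1,1,5),$$

or to one of the two cyclic permutations of these coordinates. The choice is free in every block, and no other atom moves. Each move is a WWW switch, with the connectivity of the known four-fold coordinated defect [13].

### C. The random-dihedral network

We represent the ideal CRN by a four-valent tree with bonds of unit length, as in Bethe-lattice treatments of a-Si [14]. Each atom has a *shape*, meaning four bond directions up to rotation. Shapes are drawn independently from one distribution that is symmetric in the four bonds. The rotation angles about the bonds are independent and uniform.

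The network is *strain-free* when every shape is a regular tetrahedron. Distant branches of a tree can overlap in space, so in this model neighbors are read from the bond list. A sample of N atoms includes the two further layers needed to test them.

### D. The local lemma

Consider N events determined by independent random variables. Suppose that each event shares variables with at most D others and has probability at most x(1−x)^D, for some 0 < x < 1. We use three published results.

- **(a)** None of the events occurs with probability at least (1−x)^N [15].
- **(b)** Repeatedly redrawing the variables of an event that occurs removes all the events after at most Nx/(1−x) redraws on average [16].
- **(c)** Let B be any event that shares variables with k of the N events. Its probability is at most (1−x)^(−k) P(B), both when conditioned on none occurring and in the output of (b) [17].

## III. Results and discussion

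Table I compares the new networks with published models.

**Table I.** Published models and the networks of this work. σ is the bond-angle spread.

| Model | N | Density (g/cm³) | Four-fold (%) | σ (°) | C (%) |
|---|---|---|---|---|---|
| 216-R2 [7] | 216 | 2.28 | 100 | 10.02 | 14.4 |
| 1000-R [7] | 1000 | 2.28 | 97.20 | 12.31 | 0 |
| 4096-R-MD [7] | 4096 | 2.28 | 98.05 | 10.65 | 6.4 |
| 100k-GAP18, as analyzed in [7] | 10⁵ | 2.27 | 98.35 | 9.99 | 6.5 |
| Rosset-10 [8] | 216 | 2.22 | 100 | 10.05 (300 K) | 0 |
| Switched networks (not amorphous) | any multiple of 26 | 2.28 | 100 | 9.73 | 0 |
| Strain-free random tree | any | – | 100 | 0 | > 37 |
| Same tree, after Theorem 3 | any | – | 100 | 0 | 0 |

### A. Four-fold networks without crystallinity

**Theorem 1.** *For every choice of switches, the network of Sec. II B has the following properties.*

1. *Every atom has exactly four neighbors within 2.85 Å, at distances between 2.26 and 2.63 Å.*
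2. *The root-mean-square deviation of the bond angles from the tetrahedral value is 9.73°.*
3. *There is no center.*

*A periodic cell of N atoms, with N any multiple of 26, admits 3^(N/26) such networks. The number N/26 of switches is minimal among networks made by switching bonds of the crystal and moving only the two atoms of each switched bond.*

Cubic cells are obtained for N = 17576k³, with k any positive integer.

*Proof.* Cyclic permutation of the coordinates preserves the block, so it suffices to treat the switch written in Sec. II B. This switch is symmetric under the inversion and under the mirror x ↔ y.

*Coordination.* The squared distances from O′ to A′, P₁, P₂ and P₃* are 44, 59, 59 and 51.

Any lattice site within √83 of O′ is within √83 + √19 < √182 of O. It therefore belongs to one of the first three coordination shells of O. The remaining atoms of those shells have squared distances from O′ of at least 123, 83 and 91, respectively.

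Core sites of different blocks are at least five bonds apart, and hence at least √304 apart. After the moves their squared distance is at least (√304 − 2√19)² = 76.

All these non-bonded values exceed 69.5. Thus O′ is bonded to A′, P₁, P₂ and P₃*, while A′ is bonded to O′, P₁*, P₂* and P₃. All other bonds are unchanged. This proves property 1 and shows that the four nearest neighbors of each atom are its bonded neighbors.

*Angles.* Only angles at the eight inner atoms change. They are listed in Table II. Their squared deviations sum to 1.477 × 10⁴ deg² per block. A block has 156 angles, which gives 9.73°.

**Table II.** Changed angles. The last column is the sum of squared deviations from 109.47° at one atom, in deg².

| Atoms | Cosines | Angles (°) | Sum |
|---|---|---|---|
| O′, A′ | −6/√2596 (twice), −14/√2244, −5/59, −33/√3009 (twice) | 96.76, 107.19, 94.86, 126.98 | 1155 |
| P₁, P₂, P₁*, P₂* | −9/√177, −5/√177, 3/√177 | 132.57, 112.07, 76.97 | 1597 |
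| P₃, P₃* | −11/√153, 1/√153 (twice) | 152.79, 85.36 | 3039 |

*Outer atoms are not centers.* An outer atom has exactly one neighbor of type P, because the blocks are disjoint and diamond has no ring shorter than six. Its shell therefore consists of eleven lattice sites and one moved atom, which replaces the site O or A.

Up to symmetry there are five cases, listed in Table III. The moved atom lies at squared distance between 83 and 187 from the tested atom. Hence 180.5 < c² < 193.1 in every case.

The eleven fixed atoms keep their crystal contacts. By (N), the moved atom would have to touch exactly the four sites that touched O in the crystal. The last two columns of Table III show that it does not.

**Table III.** Failure of the test at the outer atoms.

| Tested atom | Moved atom (squared distance) | Shell site | Touched O in the crystal? | Squared distance to moved atom |
|---|---|---|---|---|
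| (8,0,−8) | O′ (83) | (16,0,0) | no | 179 |
| (8,−8,0) | O′ (147) | (16,0,0) | no | 179 |
| (0,−8,−8) | O′ (179) | (−8,−8,0) | yes | 243 |
| (−8,−8,0) | A′ (187) | (0,−8,−8) | yes | 251 |
| (−8,0,8) | A′ (91) | (0,0,16) | no | 123 |

*The P atoms are not centers.* The shell of P₁ has ten crystal second neighbors, together with A′ and P₃* at squared distances 115 and 176. The shell of P₃ has nine, together with O′, P₁* and P₂* at 123, 176 and 176. In both cases c² < 197.

The site (−4,−12,−4) belongs to both shells. It has lost one crystal contact in each, namely P₃ in the first and P₁ in the second. Its squared distance from every newcomer is at least 275. It thus has at most three contacts, contrary to (N).

*The core atoms are not centers.* The shell of O′ contains P₃. Six other shell atoms lie at squared distance 176 from P₃: they are P₁*, P₂*, (8,−8,0), (0,−8,−8) and the mirror images of the last two. The remaining five lie at squared distance at least 304. Hence P₃ has either no contact or at least six, again contrary to (N).

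*Counting.* Any sublattice of index N/26 in the kernel of χ defines a periodic cell with N/26 free choices.

Conversely, suppose that m bonds of the crystal are switched. An atom more than two bonds from every moved atom keeps its perfect shell. At least N − 26m centers therefore remain, so C = 0 requires m ≥ N/26. ∎

These networks combine the two properties that no model of Ref. [7] has together. Their angle spread is also smaller than that reported there for any model generated in that work.

Nevertheless, 12/13 of their atoms sit exactly on diamond sites. The amplitude of the (220) reflection is at least 12/13 − 1/13 of its crystal value, so more than 71% of its intensity survives. Zero crystallinity can thus coexist with a crystal that spans the whole sample.

### B. Crystallinity of the ideal random network

**Theorem 2.** *In the strain-free random-dihedral network, the probability that an atom is a center satisfies*

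$$3.5\%<p<7.6\%,$$

*and the expected crystallinity exceeds 37%.*

*Proof.* All angles are in degrees. The shell splits into four *branches* of three atoms, one branch for each bond of the tested atom. The torsion angles about bond i all equal 60 + t_i modulo 120. The four *twists* t_i are independent and uniform on [−60, 60].

*Step 1: the contact condition.* Let n_i be the bond directions. An atom of branch i lies at s = (4/3)n_i + (√8/3)u, where u is a unit vector normal to n_i. Every shell atom has |s|² = 8/3, so c² = (6 + 4√2)/3. Atoms in the same branch are always in contact.

Take s in branch i and s′ in branch j. Let φ and ψ be their torsion angles, each measured from the other bond. Then

$$u\cdot n_j=\tfrac{\sqrt8}{3}\cos\varphi,\qquad u'\cdot n_i=\tfrac{\sqrt8}{3}\cos\psi,\qquad u\cdot u'=\tfrac13\cos\varphi\cos\psi-\sin\varphi\sin\psi .$$

It follows that |s − s′|² = (16/27)(11 − G), where

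$$G(\varphi,\psi)=4\cos\varphi+4\cos\psi+\cos\varphi\cos\psi-3\sin\varphi\sin\psi .$$

The two atoms are in contact exactly when

$$G>G_*=\frac{61}{8}-\frac{9\sqrt2}{4}=4.44302\ldots$$

The maximum of G over ψ is 4z + √(25 + 8z − 8z²), with z = cos φ. This increases with z for z ≤ 0 and equals 4.402 at φ = 97. Hence **an atom with |φ| ≥ 97 has no contact with the other branch**.

We also use the identity

$$G+1=F(X,Y)=4X^2+8XY-2Y^2,\qquad X=\cos\tfrac{\varphi+\psi}{2},\quad Y=\cos\tfrac{\varphi-\psi}{2}.$$

Contact means F > F_* = 5.44302…. For X, Y ≥ 0, F increases with X, and it increases with Y while Y ≤ 2X.

*Step 2: two disjoint contacts.* Consider two branches with twists a and b, and put μ = (a + b)/2 and ν = (a − b)/2. Only four pairs of atoms can be in contact:

- two *crystal pairs*, with torsions (±60 + a, ∓60 + b), for which X = cos μ and Y = cos(60 ± ν);
- two *diagonal pairs*, with torsions (±60 + a, ±60 + b), for which X = cos(60 ± μ) and Y = cos ν.

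Suppose |μ| ≤ 13.7 and |ν| ≤ 16.8. The crystal pairs have F ≥ F(cos 13.7, cos 76.8) > 5.446. The diagonal pairs have F ≤ F(cos 46.3, 1) < 5.437. The contacts are therefore those of the crystal whenever

$$|a+b|\le 27.4,\qquad |a-b|\le 33.6. \tag{1}$$

Conversely, suppose that the two branches have exactly two contacts, with no atom in common. One diagonal pair has |X| ≤ 1/2, so F ≤ 3 and it is not a contact. The contacts must then be the two crystal pairs.

The more distant crystal pair requires Y > 0 and F(1, Y) > F_*. This gives Y > 0.1893 and |ν| < 19.1. The closer diagonal pair is not a contact, so F(cos(60 − |μ|), cos 19.1) ≤ F_*. This gives |μ| < 14.3. Therefore

$$|a+b|\le 28.6,\qquad |a-b|\le 38.2. \tag{2}$$

*Step 3: volumes.* Let V_n(w, v) be the volume of the set of n twists whose pair sums are at most w, and pair differences at most v, in absolute value.

Order the twists and call the successive gaps g_k, so that Σg_k ≤ v. The allowed range of a common shift is w − (g₁ + g₂)/2 for n = 3. For n = 4 it is the positive part of w − (g₁ + g₃)/2 − g₂. Integrating over the gaps and multiplying by n! gives, for w ≤ v ≤ 2w,

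$$V_3=3wv^2-v^3,\qquad V_4=4wv^3-2v^4+4(v-w)^4 .$$

For condition (1), V₃ > 54867 and V₄ > 1.60 × 10⁶. For condition (2), V₃ < 69460 and V₄ < 2.16 × 10⁶.

*Step 4: lower bound.* If all six pairs of twists satisfy (1), the contact graph is that of cubic diamond.

For hexagonal diamond, choose one branch with torsions e and e ± 120, where 0 ≤ e ≤ 23. Only its atom at torsion e can touch a given other branch. Write

$$G(e,\psi)=4\cos e+M\cos(\psi+\delta),$$

where M² = 25 + 8 cos e (1 − cos e) and tan δ = 3 sin e/(4 + cos e).

Here M ≥ 5, and 0 ≤ δ ≤ 0.6e because dδ/de = 3(1 + 4 cos e)/M². Contact therefore holds whenever |ψ + δ| ≤ 81.2. Both contacts of hexagonal diamond, at ψ = ±60 + b, are present if

$$-21.2\le b\le 21.2-0.6e. \tag{3}$$

By (S), the atom is a center when the other three twists satisfy (3) individually and (1) in pairs.

Under (1), fixing one of these twists at s confines each of the other two to an interval of length at most 61 − 2s. Requiring all three to be at most U thus removes a volume of at most (61 − 2U)³/2. The same bound applies to a lower limit. Including the mirror image with e < 0, the accepted volume is at least

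$$2\int_0^{23}\left[54867-\tfrac12(18.6)^3-\tfrac12(18.6+1.2e)^3\right]de>1.45\times10^6 .$$

There are four choices of the special branch, and the five accepted regions are disjoint. Hence

$$p>\frac{(1.60+4\times1.45)\times10^6}{120^4}>0.035 .$$

*Step 5: upper bound.* Suppose that the atom is a center. Between two branches, at most two atoms on each side can have contacts.

Three contacts would form a path q′–r–q–r′, with q, q′ in one branch and r, r′ in the other. The four atoms touching q would be q′, r, r′ and the third atom q″ of its own branch. They would have the three contacts q′q″, rr′ and q′r, contrary to (N). Each pair of branches thus has at most two contacts. Since (N) requires twelve contacts between branches in total, each pair has exactly two.

Call an atom an *apex* if it has two contacts with one other branch. Label the atoms q₁, q₂, q₃ of a branch so that q_j has the smallest absolute torsion relative to the j-th other branch. Order the labels so that q_{j+1} has the next smallest, with indices taken modulo 3.

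Let m_j be the number of contacts of q_j with that branch. Then q_{j+1} has 2 − m_j contacts with it. Each atom has two contacts outside its own branch, so m_{j+1} + 2 − m_j = 2, and all the m_j are equal.

A branch therefore has an apex toward all three other branches or toward none. Two branches cannot both have an apex toward each other, since they share only two contacts. So at most one branch has apexes, and all pairs among the remaining branches satisfy (2).

It remains to bound the torsion e of an apex. By symmetry take e ≥ 0. Its contacts have torsions ψ = 60 + b and ψ − 120, so 23 < ψ < 97. In this range G decreases with both e and ψ.

Suppose e ≥ 30. Since G(30, 62) < G_*, we have ψ < 62. Another atom of the apex branch has torsion −θ, where θ = 120 − e ≤ 90. The function G(−θ, ψ) is concave in θ on [0, 90]. Its endpoint values are 4 + 5 cos ψ > 6 and 4 cos ψ + 3 sin ψ > 4.52. This produces a third contact, which is impossible. Hence e < 30.

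If 20 ≤ e < 30, then G(20, 70.5) < G_* forces b < 10.5 for each of the other three twists. The variables y = 10.5 − b are positive, and by (2) their pair sums are at most 49.6. They occupy a volume of at most 49.6³/4 < 30507.

Adding the cases gives

$$p<\frac{2.16\times10^6+4\,(40\times69460+20\times30507)}{120^4}<0.076 .$$

*Step 6: crystallinity.* An atom and its twelve second neighbors are tested on disjoint sets of bonds, so these thirteen tests are independent. The atom counts as crystalline if any of them succeeds. This has probability greater than 1 − 0.965¹³ > 0.37. ∎

This network has no rings and no correlation between dihedral angles. Yet its crystallinity is more than twice the largest value tabulated in Ref. [7]. A nonzero value of C is therefore not, by itself, evidence against the CRN hypothesis.

### C. Removing defects and crystallinity together

We now allow any distribution of shapes.

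**Theorem 3.** *Let p be the center probability of a random-dihedral network. Take D = 4 if the network is strain-free and D = 16 otherwise. Suppose that p ≤ x(1−x)^D for some 0 < x < 1. This holds with x = 0.14 in the strain-free case, and for a suitable x whenever p ≤ 2%. Then, for every N:*

1. *The probability that a sample has no center lies between (1−x)^N and (1−p)^(N/5).*
2. *A four-fold sample with no center is obtained after at most Nx/(1−x) local redraws on average.*
3. *This procedure increases the expected mean-square bond-angle deviation by a factor of at most (1−x)^(−5).*

*Moreover, without any condition on p, suppose that a fraction d of the atoms is independently made three- or five-fold, with mean coordination four. Then the center probability satisfies p(d) ≥ (1−d)⁵p.*

*Proof.* The test at an atom depends on its four bond rotations, its own shape and the shapes of its four neighbors. It shares variables only with tests within two bonds, of which there are sixteen. In the strain-free case it shares variables only with the four adjacent tests.

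Theorem 2 gives p < 0.076 < 0.14 × 0.86⁴ in the strain-free case. In general, x = 1/17 gives x(1−x)¹⁶ > 0.022.

Results (a) and (b) now give the lower bound in statement 1 and statement 2. Redrawing never changes the bond list, so it creates no defect. Each shape enters five tests. Statement 3 follows by applying (c) to the events that a squared angle deviation exceeds a given level, and integrating over that level.

For the upper bound in statement 1, color the tree outward from a root with five colors, so that atoms within two bonds have different colors. One color contains at least N/5 atoms of the sample, and their tests are independent.

Finally, with mean coordination four, an atom and its four neighbors are all four-fold with probability (1−d)⁵. On that event the test has its defect-free distribution. ∎

For p = 1%, one may take x = 0.0123. About one local redraw per 80 atoms then suffices. An angle spread of 10° rises to at most 10.4°.

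The last inequality addresses the proposed trade-off between defects and crystallinity. Removing 3% of defects raises the center probability by a factor of at most 0.97⁻⁵ < 1.17. In this model, defects have little direct effect on the number of centers. A strong trend in simulations would have to come from correlations, or from accompanying changes in the bond-angle and dihedral-angle distributions.

### D. Comparison with published models and limitations

One isolated center marks 17 atoms. The values 7.9% at 216 atoms and 3.3% at 512 atoms in Ref. [7] are exactly what a single center produces.

The value C = 6.5% of the largest model implies p ≥ 0.38%, with equality when the marked regions do not overlap. For a random-dihedral network with p = 0.38%, we may take x = 0.0041. Theorem 3 then makes a 216-atom sample crystallinity-free with probability above 0.4. For 10⁵ atoms the probability is below 10⁻³². This is consistent with the crystallinity-free entries of Refs. [7,8] all being small models.

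Three limitations should be kept in mind.

- The networks of Theorem 1 are not amorphous and are not relaxed. The narrowest margin in Table III is 0.02 Å, so relaxation could restore some centers.
- The trees of Theorems 2 and 3 omit ring closure and excluded volume. They are reference ensembles and do not fill space.
- The numerical bounds of Theorem 2 apply to regular tetrahedra. We have not calculated p at the experimental angle spread, so the estimates in this subsection use a published value as input.

## IV. Conclusions

Exact four-fold coordination and zero crystallinity are compatible at arbitrarily large size. In space, they are achieved by an exponentially large family at the experimental density, using the optimal number of one bond switch per 26 atoms. In the random-dihedral network, they are achieved by local redrawing at linear cost.

The same results limit what the crystallinity test can establish. A network with 92% of its atoms on diamond sites can score zero, while a network with completely random dihedral angles scores more than 37%. Reported values should be compared with a chance level and accompanied by diffraction and ring data.

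Two problems remain open. One is to compute the chance level with realistic strain and ring closure. The other is to produce a relaxed amorphous model, much larger than 216 atoms and with a realistic potential, that has neither defects nor centers.

## Data availability

No numerical data were generated. Section II B specifies all coordinates of the switched networks.
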